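\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\hM}{\widehat M}
\newcommand{\hk}{\hat k}

\begin{document}
\title{How slowly a walker escapes along the tree it builds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernoulli Growth Random Walk attaches a leaf to its position with probability $p$ before each step. It is known to have a positive speed $c(p)$. We determine this speed up to a constant factor:
$c(p)\asymp p^{1/6}\exp(-\kappa/p-b\,p^{-1/3})$,
with explicit constants $\kappa\approx0.175$ and $b\approx1.963$. We also show that, when $p=p_n$ decreases with time, the threshold between recurrence and transience has order $1/\log n$. In particular, $p_n=n^{-\gamma}$ gives a recurrent walk for every $\gamma>0$.
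\end{abstract}
\maketitle

\section{Introduction}

A walker that enlarges its own graph feels two opposite effects. New vertices open routes away from the starting point, but they also form bushes in which time is lost. Figueiredo, Iacobelli, Oliveira, Reed and Ribeiro \cite{FIORR} introduced a minimal model of this competition, the Bernoulli Growth Random Walk (BGRW). Given a finite tree $T_0$ with at least one edge and a vertex $X_0$, one repeats two operations:
\begin{enumerate}
\item with probability $p$, attach a new leaf to the walker's position;
\item move the walker to a uniformly chosen neighbor.
\end{enumerate}
This produces a sequence of trees and positions $(T_n,X_n)$. The main theorem of \cite{FIORR} says that for each $p\in(0,1]$ there is a constant $0<c(p)\le p$ such that, from every finite initial state,
\begin{equation}\label{eq:speed}
\mathrm{dist}(X_n,X_0)/n\to c(p)\quad\text{almost surely.}
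\end{equation}
The authors remark that their proof gives $c(p)\ge\exp(-Cp^{-C})$ for small $p$. They ask for bounds on $c(p)$, and for a threshold function for transience when $p$ decreases with time.

Later work extended ballisticity to general leaf distributions \cite{IRVZ}, established a renewal structure, a central limit theorem and continuity of the speed \cite{Rib}, and found a phase transition when a bias towards the root is added \cite{BCCLS}. Alves and Ribeiro \cite{AR} recently proved that $c$ is analytic on $(0,1]$, leaving its behavior at $0$ open. For $p_n=n^{-\gamma}$, Engl\"ander, Iacobelli and Ribeiro \cite{EIR} proved recurrence when $\gamma>1/2$, and the resulting trees are studied in \cite{EIPR}. To our knowledge, it was not known whether $c(p)$ is polynomial in $p$, nor what happens for $\gamma\le1/2$. We answer both of the above questions from \cite{FIORR}.

\subsection{Main results}

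Let $\Lambda\approx3.0935$ be the unique solution of $\Lambda=2(\Lambda-1)\log(\Lambda-1)$, and let $-\alpha\approx-2.3381$ be the largest zero of the Airy function $\Ai$. Put
\[
\kappa=\frac1{\Lambda-1}-\log\frac{2(\Lambda-1)}{\Lambda}\approx0.175,\qquad
b=\alpha\left(\frac{2\Lambda-1}{2(\Lambda-1)^2}\right)^{1/3}\approx1.963.
\]

\begin{theorem}[Order of the speed]\label{thm:speed}
There is a constant $C$ such that, for all $0<p\le1$,
\[
C^{-1}\le\frac{c(p)}{p^{1/6}\exp\left(-\kappa/p-b\,p^{-1/3}\right)}\le C.
\]
\end{theorem}

Thus $c$ vanishes faster than every power of $p$, and it has no analytic extension through $p=0$.

For the second result, the $n$-th step uses a deterministic probability $p_n$ in place of $p$. The walk is \emph{recurrent} if it visits every vertex infinitely often, and \emph{transient} if it visits every vertex finitely often.

\begin{theorem}[Threshold for transience]\label{thm:threshold}
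There is a constant $a<\infty$ such that the following holds for every finite initial state.
\begin{enumerate}
\item[(i)] If $(p_n)$ is non-increasing and $\limsup p_n\log n<1/500$, the walk is almost surely recurrent.
\item[(ii)] If $\liminf p_n\log n>a$, the walk is almost surely transient.
\end{enumerate}
\end{theorem}

\subsection{Intuition and some difficulties}

Here is the heuristic picture. Suppose the edge above a vertex is crossed $k$ times. The edge to one of its oldest children is then crossed about $k$ times too, with two corrections.
\begin{enumerate}
\item The child is born late, which costs about $1/p$ crossings.
\item The count fluctuates by about $\sqrt k$.
\end{enumerate}
Crossing numbers can persist along an infinite ray only when the second effect matches the first, that is, when $k$ has order $p^{-2}$. By then the vertex carries a bush of size exponential in $pk$. The walker pays for such a bush at every level.

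Viewing the crossing numbers of this model as a branching Markov chain is an idea of Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS}. We rederive what we need of it. Near its critical point the chain resembles a branching Brownian motion with linearly varying branching rate, where the Airy function is known to appear \cite{RS}. Our use of sub- and supersolutions for a survival probability is in the spirit of \cite{BG}.

The main difficulty is that ordinary first moments also count the vertices that would have been built had the walker not escaped. We introduce a second linear operator that accounts for the escape exactly. The escape probability is harmonic for this operator, and the speed can be bounded by test functions. We build these from an explicit binomial sum.

\subsection{Organization and main proof steps}

Section \ref{sec:model} constructs the walk from Poisson clocks, and Section \ref{sec:chain} introduces the branching chain. Section \ref{sec:escape} estimates the escape probability. Section \ref{sec:formula} reduces bounds on the speed to inequalities for test functions, which are supplied in Section \ref{sec:order}. Theorem \ref{thm:threshold} is proved in Section \ref{sec:vanishing}. Open problems and an Appendix of moment estimates close the paper. The only results on the BGRW that we import are \eqref{eq:speed} and the continuity of $c$ on $(0,1]$ \cite{Rib}.

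\section{Definition of the model}\label{sec:model}

\subsection{Preliminaries}

Since $c(p)$ is positive and continuous, it suffices to prove Theorem \ref{thm:speed} for small $p$. Through Section \ref{sec:order}, and in the Appendix, $p$ is sufficiently small and $r=1/p$. The letters $c,C$ denote positive constants that do not depend on $p$ or $k$ and may change from line to line. The symbol $\asymp$ means comparable up to such constants. The speed is always written $c(p)$.

Set
\[
H(y,\lambda)=y\lambda^2-\log(\lambda-1),\qquad y_*=\frac1{2\Lambda(\Lambda-1)}\approx0.0772 .
\]
Then $H(y_*,\Lambda)=\partial_\lambda H(y_*,\Lambda)=0$, and convexity gives
\begin{equation}\label{eq:convex}
H(y_*,\lambda)\ge y_*(\lambda-\Lambda)^2\qquad(\lambda>1).
\end{equation}
We also write
\[
\sigma^2=\partial^2_\lambda H(y_*,\Lambda)=\frac{2\Lambda-1}{\Lambda(\Lambda-1)^2}\approx0.383,\quad
\e=\Big(\frac{2\Lambda^2p}{\sigma^2}\Big)^{1/3},\quad
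\delta=\frac{\sigma^2\e^2}2 .
\]
Note that $\e\delta\asymp p$ and $\Lambda\alpha/\e=bp^{-1/3}$. A number of crossings $k$ will be measured on three scales. With $k_c=y_*r^2+\alpha r/\e$, they are
\[
y=p^2k,\qquad x=p(k-k_c),\qquad z=\alpha+\e x .
\]
So $z=0$ corresponds to $y=y_*$, and $H(y,\Lambda)=\delta z$. Any function of $x$ or $z$ is regarded as a function of $k$. Finally, let
\[
g_\lambda(k)=(1+p\lambda)^k,\qquad g(k)=(1+p\Lambda)^{k-k_c}=e^{\Lambda_px}.
\]
Here $\Lambda_p=r\log(1+p\Lambda)>3$, so $g\le e^{3x}$ for $x\le0$.

\subsection{Construction of the process from clocks}

The \emph{planted walk} starts at a root $o$ whose only neighbor is an auxiliary parent $o^-$. It follows the BGRW rules, except that no leaf is added at $o^-$. We write $|v|$ for the depth of $v$. An \emph{excursion into $v$} starts when the walker steps to $v$ from its parent, and ends when it steps back. The first excursion into $o$ starts at time $0$.

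We use a version of Rubin's construction \cite{Dav}. Each potential vertex $v$ receives an independent copy of the following system, with its own continuous time.
\begin{itemize}
\item Initially there is one edge, the \emph{parent edge}. Every edge rings at rate one from its birth.
\item Time $0$ and all ring times are \emph{marked} independently with probability $p$.
\item At each marked time a new edge is born. These edges are numbered $1,2,\dots$ and lead to the children of $v$.
\end{itemize}
Let $t_0=0$, and let $t_1<t_2<\cdots$ be the ring times. On its $j$-th visit to $v$, the walker attaches a leaf if $t_{j-1}$ is marked, and leaves along the edge that rings at $t_j$. By lack of memory, this is the planted walk. Let $\Gamma_k$ be the time of the $k$-th ring of the parent edge, with $\Gamma_0=0$ and $\Gamma_\infty=\infty$.

\section{The branching chain of crossing numbers}\label{sec:chain}

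Suppose a vertex has \emph{type} $k$. Its offspring are the children $i$ born strictly before $\Gamma_k$, and the type $k_i$ of child $i$ is its number of rings up to $\Gamma_k$. Iterating gives a branching Markov chain with mean operator
\[
Mf(k)=\E\sum_if(k_i).
\]
Give the root type $k$. By induction on the depth, the first $k$ excursions into $o$ enter each vertex at most as often as its type, with equality if these excursions are all finite. Hence they are all finite exactly when finitely many vertices have positive type.

Let $K_v$ be the index of the first infinite excursion of the walk planted at $v$. It depends only on the clocks of $v$ and its descendants. The \emph{escape probability} $u(k)=\Pd(K_o\le k)$ is non-decreasing, and by the previous paragraph
\begin{equation}\label{eq:Psi}
u=\lim_n\Psi^n\mathbf 1_{\{k\ge1\}}=\Psi u,\quad\text{where}\quad
\Psi f(k)=1-\E\prod_i(1-f(k_i)).
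\end{equation}
The map $\Psi$ is monotone on $[0,1]$-valued functions, and
\begin{equation}\label{eq:bonf}
Mf(k)-\tfrac12\E\Big(\sum_if(k_i)\Big)^2\le\Psi f(k)\le Mf(k).
\end{equation}

The \emph{family} of an edge consists of that edge, the edges born at its marked rings, and so on. Its size is a Yule process of rate $p$. Let $m_f(t)$ be the expected sum of $f(\text{number of rings})$ over a family of age $t$. Each of the times $\Gamma_0,\dots,\Gamma_{k-1}$ founds a family with probability $p$, so
\begin{equation}\label{eq:family}
Mf(k)=p\sum_{i=1}^k\E\,m_f(\Gamma_i).
\end{equation}

\begin{lemma}\label{lem:exact}
For complex $\lambda\neq1$ with $|\lambda|\le7$, put $\lambda^+=\lambda/(1-p\lambda)$. Then
\[
Mg_\lambda=\frac{g_{\lambda^+}-g_{1^+}}{\lambda-1}.
\]
In particular, $M1=g_{1^+}-1$.
\end{lemma}

\begin{proof}
Put $\theta=p\lambda$. In a family, births at age $s$ have intensity $pe^{ps}$, and a member of age $t$ has rung a Poisson$(t)$ number of times. Therefore
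\[
m_{g_\lambda}(t)=e^{\theta t}+\int_0^tpe^{ps}e^{\theta(t-s)}\,ds=\frac{\theta e^{\theta t}-pe^{pt}}{\theta-p}.
\]
Insert this in \eqref{eq:family}. Then use $\E e^{\theta\Gamma_i}=(1-\theta)^{-i}$ and $\theta\sum_{i=1}^k(1-\theta)^{-i}=g_{\lambda^+}(k)-1$.
\end{proof}

\begin{lemma}[Proof in Appendix \ref{app}]\label{lem:est}
The following hold uniformly for $0\le k\le r^2$.
\begin{enumerate}
\item[(a)] For $2\le\lambda\le6$, $Mg_\lambda\le e^{H(y,\lambda)+O(p)}g_\lambda$. In particular, $Mg\le(e^{\delta z}+Cp)g$.
\item[(b)] For $2\le\lambda\le6$, $\|\sum_ig_\lambda(k_i)\|_2\le Cg_\lambda(k)$.
\item[(c)] For each fixed Schwartz function $\phi$ of the variable $z$,
\[
M(\phi g)=\big[\phi+\delta(\phi''+z\phi)+O(p)\big]g .
\]
\item[(d)] There is $c_0\in(0,1/2)$ such that, for all $\theta>0$, the function $h_\theta=(e^x-\theta e^{2x})g$ satisfies
\[
Mh_\theta-h_\theta\ge c_0e^xg-p^2g\qquad\text{whenever }\theta e^x\le c_0 .
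\]
\end{enumerate}
\end{lemma}

Parts (a) and (b) apply to $g$, $e^{-x}g$ and $e^{2x}$, since each is a multiple of some $g_\lambda$ with $2\le\lambda\le6$. Note also that $h_\theta\le g/(4\theta)$.

\section{How many attempts it takes to escape}\label{sec:escape}

This section shows that $u$ rises from very small values to order one at $k=k_c+O(r)$. Let $\rho=\min\{1+\max(-x,0),\,1/\e\}$.

\begin{proposition}\label{prop:u}
For all $k$ we have $u\le C\rho g$. For each fixed $L>0$ there is $c_L>0$ such that $u\ge c_L\,\rho\min(g,1)$ whenever $z\ge-L$.
\end{proposition}

\begin{proof}
\emph{Step 1: two barriers.} Let $\phi_0(z)=\chi(z)\Ai(-z)$, where $0\le\chi\le1$ is smooth, equals $1$ for $z\le\alpha+3/4$, and vanishes for $z\ge\alpha+1$. Then $\phi_0$ is a Schwartz function. It is positive for $z<\alpha$, has a simple zero at $\alpha$, is negative on $(\alpha,\alpha+3/4]$, and is non-positive beyond. It solves $\phi_0''+z\phi_0=0$ for $z\le\alpha+3/4$.

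Choose a smooth $w$ supported in $[-2,\alpha+3/4]$ such that
\[
w''+zw\le0\ \text{ for }z\le\alpha+\tfrac12,\qquad w''+zw\le-4\ \text{ on }[-1,\alpha+\tfrac12].
\]
To get one, solve the inhomogeneous linear equation with zero data at $-2$, then cut off to the right of $\alpha+1/2$. Since $\alpha+1/2<3$, Lemma \ref{lem:est}(a),(c) give, for $z\le\alpha+1/2$,
\[
M((1+w)g)-(1+w)g\le\big[e^{\delta z}-1+\delta(w''+zw)+Cp\big]g\le-\delta g/2 .
\]
Put $\phi_\pm=\phi_0/\e\pm C_0(1+w)$. As $p/\e\asymp\delta$, a large constant $C_0\ge2$ ensures that
\begin{equation}\label{eq:barrier}
\pm\big(M(\phi_\pm g)-\phi_\pm g\big)\le-\delta g\qquad(z\le\alpha+1/2).
\end{equation}
The properties of $\phi_0$ give $|\phi_\pm|\le C\min(1+|x|,1/\e)$. They also give a constant $C_1>0$ such that
\[
\phi_+\ge2\ \text{ for }x\le-C_1,\qquad\phi_-\le-1\ \text{ for }x\ge C_1 .
\]

\emph{Step 2: the upper bound.} Let $E=\phi_+g-h_\theta$, with a constant $\theta\ge1$ so large that $E\ge g$ for all $k$. Define $x_1<0$ by $\theta e^{x_1}=c_0$. By \eqref{eq:barrier} and Lemma \ref{lem:est}(d), $ME<E$ for $x\le x_1$.

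For $x\ge x_1$ we have $u/E\le e^{-\Lambda_px_1}$. Suppose $S=\sup u/E$ exceeds this value. Then the supremum is attained at some $k$ with $x<x_1$, and at that point
\[
SE=u\le Mu\le S\,ME<SE,
\]
which is absurd. So $u\le CE\le C\rho g$ for $x\le0$. For $x\ge0$ we have $u\le1\le g$.

\emph{Step 3: the lower bound.} Now take $\theta=c_0e^{-C_1}$ and
\[
f=s\,(\phi_-g+\theta h_\theta)^+,
\]
with a small constant $s>0$. Since $\theta h_\theta\le g/4$, the function $f$ vanishes for $x\ge C_1$. It also vanishes at $k=0$, where $\phi_-=-C_0+o(1)$. Moreover $f\le Cse^{-x}g$, and $f\le1$ if $s$ is small.

Where $f>0$, \eqref{eq:barrier} and Lemma \ref{lem:est}(d) give $Mf\ge f+s\theta c_0e^xg$. At the same points, Lemma \ref{lem:est}(b) and the bound $g\le Ce^{3x}$ give
\[
\E\Big(\sum_if(k_i)\Big)^2\le Cs^2e^{-2x}g^2\le Cs^2e^xg .
\]
For small $s$, \eqref{eq:bonf} yields $\Psi f\ge f$, and so $u\ge f$ by \eqref{eq:Psi}.

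For $-L\le z\le\alpha$ we have $h_\theta\ge0$ and $\phi_-\ge c|x|-C$, with $c$ depending on $L$. This proves the claim for $x$ below a negative constant. Monotonicity of $u$ covers the remaining values.
\end{proof}

\begin{corollary}\label{cor:one}
There is a constant $C_2$ such that $u(1)\ge e^{-C_2/p}$.
\end{corollary}

\begin{proof}
Let $1\le j\le r$, and start from type $j^2$. With probability at least $pj/2$, one of the times $\Gamma_0,\dots,\Gamma_{j-1}$ is marked. The type of the first child born in this way dominates a sum of $j^2-j+1$ independent geometric variables with mean $1$ and variance $2$. By the central limit theorem, this sum is at least $(j+1)^2$ with probability bounded below uniformly in $j$. Hence $u(j^2)\ge c\,pj\,u((j+1)^2)$. Multiply these inequalities over $j\le r$, and note that $u((\lfloor r\rfloor+1)^2)\ge c$ by Proposition \ref{prop:u}.
\end{proof}

\section{From test functions to the speed}\label{sec:formula}

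Fix a vertex, and write $K_i$ for the escape index of its $i$-th child. These variables are independent of each other and of the clocks at the vertex. Let $\tau_i$ be the time of the $K_i$-th ring of edge $i$, and let $\tau=\min_i\tau_i$. The vertex has escape index at most $k$ exactly when $\tau<\Gamma_k$. Since $u(1)>0$, infinitely many children have $K_i=1$. So $\tau<\infty$ almost surely, and $u(\infty):=\Pd(K_o<\infty)=1$.

For $0\le k\le\infty$, set
\[
\hat t_i=\min\Big\{\Gamma_k,\ \min_{j\ne i}\tau_j\Big\}<\infty .
\]
Call child $i$ \emph{retained} if it is born before $\hat t_i$, and let $\hk_i$ be its number of rings before $\hat t_i$. The important point is that these do not depend on the subtree of $i$. Define
\[
\hM f(k)=\E\sum_{i\text{ retained}}f(\hk_i).
\]

\begin{lemma}\label{lem:hat}
Let $f\ge0$.
\begin{enumerate}
\item[(a)] $\hM u=u$.
\item[(b)] $Mf(k)-\hM f(k)\le\|\sum_if(k_i)\|_2\,\|\sum_iu(k_i)\|_2$.
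\item[(c)] If $f$ is non-decreasing, then so is $\hM f$, and $\hM f\le Mf$. Moreover, for every $k\ge1$,
\[
\hM f(\infty)\le\frac{\|f\|_\infty+2r\,Mf(k)}{u(k)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The event $K_i\le\hk_i$ says that $\tau_i=\tau<\Gamma_k$. Sum its probability over $i$, using that $K_i$ is independent of $\hk_i$.

(b) An offspring $i$ is retained with $\hk_i=k_i$ unless $K_j\le k_j$ for some $j\ne i$. The difference is therefore at most $\E\sum_{i\neq j}f(k_i)u(k_j)$. Apply Cauchy--Schwarz.

(c) The first two claims hold because $\hat t_i$ is non-decreasing in $k$ and at most $\Gamma_k$. For the last, let $I$ be the first child with $K_I\le k$. It is independent of the clocks at the vertex, and $\E I=1/u(k)$. The first $I$ children contribute at most $I\|f\|_\infty$.

For a later child, $\hat t_i$ is at most the time of the $k$-th ring of $I$. The wait from the birth of $I$ to this ring is distributed as $\Gamma_k$. During the wait, the descendants of edge $I$ contribute at most $Mf(k)$ in expectation. Each of the other $I$ edges present at the birth of $I$ contributes, through its new descendants, at most $\E\,m_f(\Gamma_k)$. This is at most $rMf(k)$ by \eqref{eq:family}. Adding up gives the bound.
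\end{proof}

\begin{proposition}[Test functions]\label{prop:test}
Let $f\ge0$ be bounded, and let $W>0$.
\begin{enumerate}
\item[(a)] If $f-\hM f\ge1-Wu$ at all finite $k$, then $p/c(p)\le W$.
\item[(b)] If $f-\hM f\le3-Wu$ at all finite $k$, then $p/c(p)\ge W/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y_m$ be the number of vertices of depth $m$ that the planted walk ever creates. We compute its average in two ways.

\emph{The mean of $Y_m$.} Set $\hk_o=\infty$, and define retained vertices and their labels $\hk_v$ recursively by the rule above. We claim that the retained vertices are exactly the created ones, and that $v$ is entered from its parent $\min(\hk_v,K_v)$ times. If this holds at $v$, the walker reads the clocks of $v$ up to time $\min(\Gamma_{\hk_v},\tau)$. Child $i$ is born before this time exactly when it is retained, and by then it has rung $\min(\hk_i,K_i)$ times. The claim follows by induction. Since $\hk_v$ is independent of the clocks in the subtree of $v$, we obtain $\E Y_m=\hM^m1(\infty)$.

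\emph{The almost sure average.} The planted walk visits $o^-$ finitely often. From any time on, it can be coupled with a BGRW until its next visit to $o^-$. So \eqref{eq:speed} gives $|X_n|/n\to c(p)$. The first and last visits to depth $m$ thus occur at times $(1+o(1))m/c(p)$. As $(1+o(1))pn$ vertices are created in $n$ steps,
\[
\frac1m\sum_{j=1}^mY_j\to\frac p{c(p)}\quad\text{almost surely.}
\]

\emph{Uniform integrability.} Let $Z$ be the number of children of a vertex born before $\tau$, and let $I$ be its first child with $K_I=1$. Then $Z$ is at most the total size of $I$ independent Yule families at an independent Exp$(1)$ time. Thus $\|Z\|_2<\infty$ for $p<1/2$.

Each newly visited vertex of depth $m$ has fresh clocks in its subtree, and with probability $u(1)$ the walker never leaves that subtree. So a $j$-th such vertex exists with probability at most $(1-u(1))^{j-1}$, and
\[
\|Y_{m+1}\|_2\le\|Z\|_2\sum_{j\ge1}(1-u(1))^{(j-1)/2}.
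\]
This bound does not depend on $m$.

It follows that $\hM^m1(\infty)$ is bounded in $m$ and has Ces\`aro limit $p/c(p)$. Apply $\hM^j$ to the assumed inequality, evaluate at $\infty$, and average over $1\le j\le m$. The left side telescopes and tends to $0$, while $\hM^ju(\infty)=1$ by Lemma \ref{lem:hat}(a).
\end{proof}

\section{The order of the speed}\label{sec:order}

\subsection{A binomial sum}

Put $\lambda_j=1/(1-jp)$ and $a_j=\binom{r-1}{j-1}$, where $r$ need not be an integer. Then $\lambda_1=1^+$, $\lambda_j^+=\lambda_{j+1}$ and $a_{j+1}=a_j/(\lambda_j-1)$. Let $J$ be the largest integer with $1<\lambda_{J+1}\le\Lambda-5\e$, and define
\[
B=\sum_{j=1}^{J+1}a_j,\qquad G_j=\frac{a_j}Bg_{\lambda_j},\qquad G=\sum_{j=1}^JG_j,\qquad Q=G_{J+1}.
\]
We allow real $k$ in these functions, and primes on them denote derivatives in $x$. Put $A=Q(k_c)$ and $k_*=\lceil y_*r^2\rceil$.

\begin{lemma}\label{lem:G}
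\begin{enumerate}
\item[(a)] $G-MG=g_{1^+}-Q$.
\item[(b)] $A\asymp p^{1/2}\exp(\kappa/p+bp^{-1/3})$.
\item[(c)] $Q\ge Ag$ for $x\le0$, and $Q\asymp Ag$ on bounded intervals of $z$.
\item[(d)] The function $G/g$ is decreasing. For $0\le z\le3$ we have $G\le Q/(6\delta)$ and $-(G/g)'\asymp A/\e$.
\item[(e)] For all $k\ge0$, $\ 1+(G+Q)(k\wedge k_*)\le Ae^{-c/\e}e^{2x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma \ref{lem:exact} gives $MG_j=G_{j+1}-a_{j+1}g_{1^+}/B$. Sum over $j\le J$.

(b) Let $\omega=1/\lambda_{J+1}=1/\Lambda+O(\e)$. Since $J/r=1-\omega+O(p)$ is close to $0.68$, Stirling's formula gives $B\asymp2^r$. Also, $pk_c=y_*r+\alpha/\e$. A second use of Stirling's formula gives
\[
A\asymp p^{1/2}\exp\big(r\Phi(\omega)+\Lambda\alpha/\e\big),
\]
where
\[
\Phi(\omega)=-\omega\log\omega-(1-\omega)\log(1-\omega)-\log2+y_*/\omega .
\]
Now $\Phi'(\omega)=-H(y_*,1/\omega)=O((\omega-1/\Lambda)^2)$, so $\Phi(\omega)=\Phi(1/\Lambda)+O(p)$. Finally, $\log(\Lambda-1)=y_*\Lambda^2$ gives $\Phi(1/\Lambda)=\log\frac{\Lambda}{2(\Lambda-1)}+2y_*\Lambda=\kappa$.

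(c) The ratio $G_j/g$ is a multiple of $e^{-\beta_jx}$, where
\[
\beta_j=r\log\frac{1+p\Lambda}{1+p\lambda_j}\asymp\e+p(J+1-j).
\]
In particular $Q=Age^{-\beta_{J+1}x}$ with $\beta_{J+1}\asymp\e$.

(d) Monotonicity holds because $\beta_j>0$. For $0\le z\le3$,
\[
G_{j+1}/G_j=\frac{(1-p^2\lambda_j^2)^{-k}}{\lambda_j-1}=e^{H(y,\lambda_j)+O(p^2)}.
\]
By \eqref{eq:convex}, $H(y,\lambda_j)\ge25y_*\e^2>7\delta$. Hence $G_{J+1-i}\le e^{-6\delta i}Q$, which gives $G\le Q/(6\delta)$. For the last $\lceil\e^{-2}\rceil$ indices we have $\Lambda-\lambda_j=O(\e)$, so $H(y,\lambda_j)=O(\e^2)$ and $G_j\ge cQ$. Therefore $-(G/g)'=\sum_{j\le J}\beta_jG_j/g$ lies between $cA\e\cdot\e^{-2}$ and
\[
CA\sum_{i\ge1}(\e+pi)e^{-6\delta i}\le CA/\e .
\]

(e) It suffices to consider $k\le k_*$. Write $x_*=x(k_*)=-\alpha/\e+O(p)$. The terms with $1+p\lambda_j\ge e^{2p}$ sum to at most
\[
(G+Q)(k_*)\,e^{2(x-x_*)}\le CA\delta^{-1}e^{x_*}e^{2x},
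\]
by (c), (d) and $g\le e^{3x}$. Each remaining term, and the constant $1$, is at most $e^{2pk}=e^{2pk_c}e^{2x}$. There are at most $r$ of them, and $re^{2pk_c}\le Ae^{-cr}$ because $2y_*<\kappa$.
\end{proof}

Theorem \ref{thm:speed} follows from Lemma \ref{lem:G}(b) and the next two propositions, since $p/(\e p^{1/2})\asymp p^{1/6}$.

\begin{proposition}[Proof in \S\ref{ss:fast}]\label{prop:fast}
$p/c(p)\le C\e A$.
\end{proposition}

\begin{proposition}[Proof in \S\ref{ss:slow}]\label{prop:slow}
$p/c(p)\ge c\,\e A$.
\end{proposition}

\subsection{The walker is not too slow}\label{ss:fast}

\begin{proof}[Proof of Proposition \ref{prop:fast}]
We have $H(y,\lambda_{J+1})=O(\delta)+\delta z(\lambda_{J+1}/\Lambda)^2$. By Lemma \ref{lem:est}(a), there is a constant $L$ such that $MQ\le(1-\delta)Q$ for $z\le-L$, and $MQ\le(1+C\delta)Q$ for $-L\le z\le3$. Let $F_0=G+2Q/\delta$. Lemma \ref{lem:G}(a),(c) give
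\[
F_0-MF_0\ge
\begin{cases}1+Ag,&z\le-L,\\ 1-C_3Ag,&-L\le z\le3.\end{cases}
\]
Choose a smooth $\psi\ge0$, compactly supported in $(1,4)$, with $\psi''+z\psi\le-C_3-1$ on $[2,3]$. A large multiple of $\cos(2z-5)$ on that interval will do. Set
\[
F=F_0+(A/\delta)\,\psi(z)\,g .
\]
This function is increasing, because on the support of $\psi$ we have $Q'\ge cAg$ and $(\psi g)'\ge-C\e g$. By Lemma \ref{lem:est}(c), for $z\le3$,
\begin{equation}\label{eq:F}
F-MF\ge1-CAg\,\mathbf 1_{\{-L\le z\le2\}}\ge1-C\e Au .
\end{equation}
The last step uses Proposition \ref{prop:u} and the fact that $\rho\asymp1/\e$ for $z\le2$.

It remains to cap $F$, which we do with the harmonic function $u$. For $k\ge k_*$ and $x\le0$ we have $F\le CAg/\delta$ and $u\ge cg$. So, for a large constant $C_4$, the function
\[
f=\min\big\{F,\ C_4(A/\delta)u+F(k_*)\big\}
\]
equals $F$ for $x\le0$. It is bounded and non-decreasing. There are two cases.

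If $f(k)=F(k)$, then $Q(k)\le CA$, so $x\le C$ and $z\le3$. Since $\hM f\le Mf\le MF$, we get $f-\hM f\ge1-C\e Au$ at $k$ from \eqref{eq:F}.

If $f(k)<F(k)$, then $x>0$ and $u(k)\ge c$. Put $F_*(j)=F(j\wedge k_*)$, so that $f\le C_4(A/\delta)u+F_*$ everywhere. Since $\hM u=u$,
\[
f(k)-\hM f(k)\ge-\hM F_*(\infty).
\]
Lemma \ref{lem:G}(e) gives $F_*\le2\delta^{-1}Ae^{-c/\e}e^{2x}$. Apply Lemma \ref{lem:hat}(c) at the point $\lceil k_c\rceil$, and Lemma \ref{lem:est}(a) to $e^{2x}$. This yields
\[
\hM F_*(\infty)\le Cr\delta^{-1}Ae^{-c/\e}\le\e A .
\]
So $f-\hM f\ge1-C\e Au$ in this case too. Proposition \ref{prop:test}(a) concludes the proof.
\end{proof}

\subsection{The walker is not too fast}\label{ss:slow}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
Let $D\ge1$ be a large constant, fixed in Step 2. Until then, constants do not depend on $D$, although how small $p$ must be does.

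\emph{Step 1: a linear subsolution.} Let $\eta$ be the value of $G/g$ at $x=-D$, and put $f_0=G-\eta g$. By Lemma \ref{lem:G}(d), $f_0>0$ for $x<-D$, and $f_0\le-c(A/\e)g$ for $x\ge1-D$. Also $\eta\le(1+o(1))A/(6\delta)$. For $x\le0$, Lemma \ref{lem:est}(a) gives $Mg-g\le2.4\,\delta g$, and hence
\[
f_0-Mf_0=g_{1^+}-Q+\eta(Mg-g)\le g_{1^+}-Ag/2 .
\]
With $\theta=c_0/e$, let
\[
h=\big(e^{x+D}-\theta e^{2(x+D)}\big)g=e^Dh_{\theta e^D},\qquad f_1=f_0+s(A/\e)h .
\]
Since $h\le g/(4\theta)$, we can choose the constant $s>0$ so that $f_1<0$ for $x\ge1-D$. By Lemma \ref{lem:est}(d), wherever $f_1\ge0$,
\[
f_1-Mf_1\le g_{1^+}-Ag/3-c_0s(A/\e)e^{x+D}g .
\]
Let $f_2=f_1^++2$. Using $M1=g_{1^+}-1$ and $g_{1^+}\ge1$, we get at the same points
\begin{equation}\label{eq:f2}
f_2-Mf_2\le3-Ag/3-c_0s(A/\e)e^{x+D}g .
\end{equation}

\emph{Step 2: replacing $M$ by $\hM$.} We claim that $f_2\le C(A/\e)e^{2x-D}$ for all $k$. For $k\ge k_*$ and $x\le1-D$, Lemma \ref{lem:G}(d) gives
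\[
f_1\le C(A/\e)(1+|x+D|)\,e^{3x}\le C(A/\e)e^{2x-D}.
\]
For $k\le k_*$, we have $f_1\le G+C(A/\e)e^{3x}$ and $x\le-c/\e$. Lemma \ref{lem:G}(e) handles both $G$ on this range and the constant $2$. This proves the claim.

Next, $u\le C(1+e^{-x})g$ by Proposition \ref{prop:u}. So Lemmas \ref{lem:hat}(b) and \ref{lem:est}(b) give, for $x\le0$,
\[
Mf_2-\hM f_2\le C(A/\e)e^{2x-D}\cdot e^{-x}g=C(A/\e)e^{x-D}g .
\]
Fix $D$ so large that the last term of \eqref{eq:f2} absorbs this error. Then
\begin{equation}\label{eq:f3}
f_2-\hM f_2\le3-Ag/3\qquad\text{wherever }f_1\ge0 .
\end{equation}

\emph{Step 3: the running maximum.} The function
\[
f_0'/g=\sum_{j\le J}(\Lambda_p-\beta_j)G_j/g-\Lambda_p\eta=\Lambda_p(G/g-\eta)+(G/g)'
\]
is decreasing, because $0<\beta_j<\Lambda_p$. By Lemma \ref{lem:G}(d), it is positive at $x=-D-C_5$ for a large constant $C_5$. Since $h$ increases for $x\le-D$, the function $f_1$ is positive and increasing for $x\le-D-C_5$.

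Let $f(k)=\max_{j\le k}f_2(j)$, and let $k'\le k$ attain the maximum. Then $f$ is bounded and non-decreasing, $f_1(k')>0$, and
\[
g(k')\ge\min\{g(k),c\}\ge c\,\e\,u(k),
\]
since $u\le\min(Cg/\e,1)$. By Lemma \ref{lem:hat}(c) and \eqref{eq:f3},
\[
f(k)-\hM f(k)\le f_2(k')-\hM f(k')\le f_2(k')-\hM f_2(k')\le3-c\,\e Au(k).
\]
Proposition \ref{prop:test}(b) concludes the proof.
\end{proof}

\section{When leaves become rare}\label{sec:vanishing}

We now prove Theorem \ref{thm:threshold}. At the $\ell$-th visit to a vertex, its degree is at most a constant plus $\ell$. By the conditional Borel--Cantelli lemma, if a vertex is visited infinitely often then so are its neighbors. Hence almost every trajectory is either recurrent or transient.

\subsection{Recurrence}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(i)]
Root the tree at a vertex of $T_0$. Take $t$ so large that $p_n\log n\le1/500$ for $n\ge t$. Condition on a history in which a vertex $v\notin T_0$ is first visited at time $t$, so that $v$ is then a leaf.

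In the subtree of $v$, measure depths from $v$, and give each vertex $w$ the mass $2^{|w|}\deg_n(w)$. Let $W_n(w)$ be the total mass of $w$ and its descendants. With $\theta_n=6p_{n+1}$, put
\[
\Phi_n=W_n(v)+\theta_n\sum_{w\in(v,X_n]}W_n(w).
\]
The sum runs over the path from $v$ to $X_n$, with $v$ excluded. It is empty when $X_n$ is outside the subtree.

We examine one step, writing $q=p_{n+1}$. Replacing $\theta_n$ by $\theta_{n+1}$ can only decrease $\Phi$. Steps made from outside the subtree do not change it.

Suppose $X_n=w$ has depth $h\ge1$, with $\theta_nh\le1$. A new leaf increases $\Phi$ by $3\cdot2^h(1+\theta_nh)\le6\cdot2^h$. The move that follows changes $\Phi$ on average by
\[
\frac{\theta_n}{\deg(w)}\Big(\sum_{w'\text{ child of }w}W(w')-W(w)\Big)=-\theta_n2^h .
\]
The total expected change is at most $6q2^h-\theta_n2^h=0$.

Suppose instead that $X_n=v$, and write $d_n=\deg_n(v)\le\Phi_n$. Then, conditionally on the past,
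\[
\E\Phi_{n+1}\le(\Phi_n+3q)\Big(1+\frac{6q}{d_n}\Big)\le\Phi_ne^{9q/d_n},\qquad
\E\frac1{d_{n+1}}\le\frac{e^{-q/(2d_n)}}{d_n}.
\]

Let $L_n=\sum_{s=t}^{n-1}\mathbf 1_{\{X_s=v\}}p_{s+1}/d_s$. Let $\zeta$ be the first time $n\ge t$ at which $X_n$ is in the subtree and $\theta_n|X_n|>1$. We have shown that $\Phi_ne^{-9L_n}$, stopped at $\zeta$, and $e^{L_n/2}/d_n$ are non-negative supermartingales. Both start at $1$. With probability at least $1-2t^{-2}$, neither ever exceeds $t^2$. Call $v$ \emph{good} in that case.

If $v$ is good, then $d_n\le n$ gives $\Phi_n\le t^2(t^2n)^{18}\le n^{56}$ for $t\le n\le\zeta$. Whenever $X_n$ is in the subtree, $2^{|X_n|}\le\Phi_n$, so $|X_n|\le81\log n$ and $\theta_n|X_n|<1$. Thus $\zeta=\infty$. If, in addition, $v$ is visited finitely often, then $L_n$ is bounded. Hence $\Phi_n$ is bounded, and the subtree of $v$ stays finite.

By Borel--Cantelli, summing over $t$, all but finitely many visited vertices are good. A transient trajectory converges to infinity along a ray. Every vertex of this ray is visited finitely often and has an infinite subtree. So transience has probability zero.
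\end{proof}

\subsection{Transience}

We need a comparison with constant $p$. A time-homogeneous version appears in \cite{Rib}.

\begin{lemma}\label{lem:compare}
Suppose the walker first visits a created vertex $v$ at time $t$, and $p_s\ge p$ for $t<s\le N$. Given the past, it avoids the parent of $v$ during $[t,N]$ with probability at least $u(1)$, where $u$ is computed with parameter $p$.
\end{lemma}

\begin{proof}
We may assume that $p_s\ge p$ for all $s>t$. Color $v$ and its parent edge blue. Call a visit to a blue vertex \emph{active} if it is the first visit, or if the previous departure from that vertex used a blue edge. A leaf added at step $s$ during an active visit is colored blue, together with its edge, with probability $p/p_s$. All other leaves are red.

At a blue vertex, each blue departure is preceded by exactly one new active visit, which adds a blue leaf with probability $p$. The departure is uniform among the blue edges there. So the steps along blue edges form an initial segment of a walk planted at $v$ with parameter $p$. With probability $u(1)$, that walk never reaches the parent of $v$.
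\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}(ii)]
Take $a=20C_2$, with $C_2$ from Corollary \ref{cor:one}. Let $t_0$ be any time after which $p_t\log t\ge a$. Condition on the state at time $t_0$, root the tree at any of its vertices $o$, and count visits from time $t_0$ on.

For large $n$, put $p=a/\log(2n)$. Then $p_t\ge p$ for $t_0<t\le2n$, and $u(1)\ge n^{-1/10}$. At most $3n$ vertices exist by time $2n$. We show that, outside an event of probability at most $\exp(-n^c)$, three statements hold up to time $2n$.

\emph{(1) At most $n^{1/5}$ vertices are visited at each depth.} Consider a first visit to a vertex created after $t_0$. By Lemma \ref{lem:compare}, with conditional probability at least $n^{-1/10}$, no further vertex of that depth is visited by time $2n$. A union bound over depths proves the statement.

\emph{(2) No vertex is visited more than $2n^{1/4}$ times.} By Chernoff's bound, a vertex acquires at least $4n^{1/5}$ children during its first $\lfloor n^{1/4}\rfloor$ visits, except with probability $\exp(-n^c)$. After that, as long as at most $n^{1/5}$ of its children have been visited, each departure leads to an unvisited child with probability at least $1/2$. Another $\lfloor n^{1/4}\rfloor$ visits would therefore violate (1), again except with probability $\exp(-n^c)$. Take a union bound over vertices.

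\emph{(3) The root is not visited during $[n,2n]$.} By (1) and (2), at least $(n-t_0)/(2n^{9/20})$ depths are visited by time $n$. So the walker reaches depth $h=\lfloor n^{1/2}\rfloor$ by then. Consider the path from $o$ to the first vertex reached at this depth. As observed in \cite{FIORR}, the later steps along this path form an initial segment of a simple random walk reflected at depth $h$. By (2), a return to $o$ by time $2n$ would use at most $2n^{1/4}h$ such steps. The reflected walk travels distance $h$ this quickly with probability at most $2\exp(-h/(4n^{1/4}))$.

The error probabilities are summable in $n$, so $o$ is almost surely visited finitely often. The walk is therefore transient.
\end{proof}

\section{Final comments}

Three finer questions remain unresolved here.

\begin{problem}
Does the ratio in Theorem \ref{thm:speed} converge as $p\to0$?
\end{problem}

Our comparison functions locate the rise of $u$ only up to $O(1/p)$ crossings. A limit would require the precise shape of that rise.

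\begin{problem}[\cite{FIORR,AR}]
Is $c(p)$ increasing?
\end{problem}

Theorem \ref{thm:speed} gives a coarse version: for small $p<p'$, we have $c(p')>c(p)$ as soon as $p'-p\ge Cp^2$. It says nothing about closer pairs.

\begin{problem}
Is there a single critical constant $a_c$ for $p_n=a/\log n$?
\end{problem}

We do not claim that it would equal $\kappa$. The tree present at time $n$ was built under a whole range of values of the parameter.

\appendix

\section{Moment estimates for the branching chain}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:est}]
By Lemma \ref{lem:exact},
\begin{equation}\label{eq:ratio}
\frac{Mg_\lambda(k)}{g_\lambda(k)}=\frac{(1-p^2\lambda^2)^{-k}-g_{1^+}(k)/g_\lambda(k)}{\lambda-1}.
\end{equation}
For $k\le r^2$ we have $(1-p^2\lambda^2)^{-k}=e^{y\lambda^2+O(p^2)}$. This proves (a).

\emph{Part (b).} Let $n_i$ be the number of parent rings up to and including the birth of child $i$. Put $\zeta=2-(1+p\lambda)^2$, so that $0<\zeta\le1-4p$. Given the history up to that birth, and if $n_i<k$, the type $k_i$ is a sum of $k-n_i$ independent geometric variables with parameter $1/2$ on $\{0,1,\dots\}$. Hence
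\[
\E\big[g_\lambda(k_i)^2;\ n_i<k\big]\le\zeta^{-k}\,\E\zeta^{n_i}\le Cg_\lambda(k)^2\,\E\zeta^{n_i}.
\]
For $d\ge2$, there are $d$ edges between births $d-1$ and $d$. The number of rings in this period is geometric with parameter $p$, and each is a parent ring with probability $1/d$. With $s=1-(1-\zeta)/d$, independence of these periods gives a factor
\[
\E\zeta^{n_d-n_{d-1}}=\frac{ps}{1-(1-p)s}\le\frac1{1+4/d}
\]
for each $d$. So $\E\zeta^{n_i}\le Ci^{-4}$. Minkowski's inequality and $\sum_ii^{-2}<\infty$ finish the proof of (b).

\emph{Part (c).} Define a measure $\mu_k$ on $\mathbb R$ by
\[
\int\varphi(\xi)\,\mu_k(d\xi)=\E\sum_i\frac{g(k_i)}{g(k)}\,\varphi\big(p(k_i-k)\big).
\]
Then $M(\phi g)/g=\int\phi(z+\e\xi)\,\mu_k(d\xi)$. For complex $|t|\le1$, the integral $\int e^{t\xi}d\mu_k$ equals \eqref{eq:ratio} with $1+p\lambda=(1+p\Lambda)e^{pt}$, so that $\lambda=\Lambda+t+O(p)$. In particular $\int e^{|\xi|}d\mu_k\le C$. If also $y\ge y_*/2$, then $g_{1^+}/g_\lambda$ is exponentially small in $r$, and
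\begin{equation}\label{eq:laplace}
\int e^{t\xi}d\mu_k=e^{H(y,\Lambda+t)}+O(p)\qquad\text{uniformly in }|t|\le1 .
\end{equation}

Suppose $|z|\le p^{-1/6}$. Cauchy's estimates applied to \eqref{eq:laplace} show that $\mu_k$ has
\begin{itemize}
\item mass $1+\delta z+O(p)$;
\item first moment $O(\delta(1+|z|))$;
\item second moment $\sigma^2+O(\delta(1+|z|))$.
\end{itemize}
Expand $\phi(z+\e\xi)$ to second order, with remainder $O(\e^3|\xi|^3)$. The result follows because $\e^2\sigma^2/2=\delta$, $\e\delta\asymp\e^3\asymp p$, and $(1+|z|)(|\phi'|+|\phi''|)$ is bounded.

Suppose $|z|>p^{-1/6}$. Then $\phi$, $\phi''$ and $z\phi$ are $O(p)$ by rapid decay. So is $\phi(z+\e\xi)$, unless $|\xi|\ge|z|/(2\e)$. That set has $\mu_k$-measure $O(p)$, so both sides of (c) are $O(p)g$.

\emph{Part (d).} Part (a) gives $M(e^{2x}g)\le Ce^{2x}g$. Since $H(y_*,\Lambda+1)>0$, \eqref{eq:laplace} provides a constant $c_1\in(0,y_*/2)$ such that $M(e^xg)\ge(1+c_1)e^xg$ for $y\ge y_*-c_1$. For such $y$,
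\[
Mh_\theta-h_\theta\ge(c_1-C\theta e^x)e^xg\ge c_0e^xg,
\]
provided $\theta e^x\le c_0$ and $c_0$ is small. For $y<y_*-c_1$ we still have $Mh_\theta-h_\theta\ge-Ce^xg$. There $e^x\le e^{-c_1r}$, which is negligible compared with $p^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} C. Alves and R. Ribeiro, \emph{Exponential bounds and analyticity for the Tree Builder Random Walk}, arXiv:2603.28578.
\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e, \emph{Survival probability of the branching random walk killed below a linear boundary}, arXiv:0911.3755.
\bibitem{BCCLS} A. Blanc-Renaudie, C. Cazaux, G. Conchon-Kerjan, T. Lions and A. Singh, \emph{A phase transition for the biased tree-builder random walk}, arXiv:2412.20852.
\bibitem{Dav} B. Davis, \emph{Reinforced random walk}, Probab. Theory Related Fields 84 (1990), 203--229.
\bibitem{EIPR} J. Engl\"ander, G. Iacobelli, G. Pete and R. Ribeiro, \emph{Structural results for the Tree Builder Random Walk}, arXiv:2311.18734.
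\bibitem{EIR} J. Engl\"ander, G. Iacobelli and R. Ribeiro, \emph{Recurrence, transience and degree distribution for the Tree Builder Random Walk}, Ann. Inst. Henri Poincar\'e Probab. Stat. 61 (2025), 2553--2578.
\bibitem{FIORR} D. Figueiredo, G. Iacobelli, R. Oliveira, B. Reed and R. Ribeiro, \emph{Building your path to escape from home}, arXiv:1709.10506. Published as \emph{On a random walk that grows its own tree}, Electron. J. Probab. 26 (2021), no. 6.
\bibitem{IRVZ} G. Iacobelli, R. Ribeiro, G. Valle and L. Zuazn\'abar, \emph{Tree builder random walk: recurrence, transience and ballisticity}, Bernoulli 28 (2022).
\bibitem{Rib} R. Ribeiro, \emph{Renewal structure of the Tree Builder Random Walk}, arXiv:2310.19190.
\bibitem{RS} M. I. Roberts and J. Schweinsberg, \emph{A Gaussian particle distribution for branching Brownian motion with an inhomogeneous branching rate}, arXiv:2006.10798.
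\end{thebibliography}

\end{document}
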